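# The Sample Cost of Dominant Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples a seller needs to learn an auction whose revenue is within $\eta$ of optimal, when truthful bidding must be exactly a dominant strategy.

We prove that $2^{\Omega(1/\eta)}$ samples are necessary, already for two independent additive bidders and four items. The same bound holds in the independent-parameter model of Gonczarowski and Weinberg. Their polynomial bound for approximately truthful auctions therefore cannot be extended to exactly truthful ones.

If a bidder may gain $\delta$ by lying, we show that the cost with $m$ items is $\delta^{-\Theta(m)}$, over a range reaching exponentially small $\delta$. Our lower bounds make an ordinary bidder behave like a Knightian player in the sense of Chiesa, Micali and Zhu.

## 1 Introduction

This paper asks whether nearly optimal dominant-strategy auctions can be learned from polynomially many samples, and shows that they cannot.

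### 1.1 Auctions from Samples

A seller seldom knows the distribution of her bidders' values, but she may have past data. For a single item, polynomially many samples yield a nearly optimal auction that is dominant-strategy incentive compatible (DSIC).

For several items and bidders, Gonczarowski and Weinberg [GW21] obtained a polynomial bound at a price: the learned auction is only *approximately* DSIC. They left open whether their theorem can be strengthened to exact DSIC, and their Open Problems 2 and 3 propose a route to that strengthening.

### 1.2 Our Focus

We consider two independent additive bidders, a fixed number of items, and bounded values. This excludes the known source of hardness, namely a growing number of correlated items. Approximately DSIC auctions are easy to learn here, so any remaining difficulty is due to exact incentives.

### 1.3 Learning an Auction

**Seller knowledge.** The seller sees independent samples from an unknown prior. Her computation is unlimited, and both her algorithm and her auction may be randomized.

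**Performance.** She must come within an additive $\eta$ of the best individually rational DSIC auction for that prior.

**Q&A.**

- *Would multiplicative error change anything?* No. The optimal revenue of our hard priors lies between 8 and 9.
- *Why not learn the prior itself?* This works when the prior can be learned in total variation. In general only a rounded prior can be learned, and rounding bids breaks exact truthfulness.
- *What about more bidders?* Our lower bounds persist, by adding bidders whose values are zero.

### 1.4 Solution Concepts

An auction is $\delta$-DSIC if no bidder can raise his expected utility by more than $\delta$ by lying, whatever the others bid. The expectation is over the auction's coins. DSIC is the case $\delta=0$.

### 1.5 Informal Discussion of Our Results

#### 1.5.1 Exact Truthfulness Costs Exponentially Many Samples

**Theorem 1 (informal).** *With two additive bidders and $m\ge4$ items, learning a DSIC auction within $\eta$ of optimal requires $2^{\Omega(m/\eta)}$ samples, for all small enough $\eta$.*

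Two consequences hold already for four items. A seller who runs DSIC auctions for $T$ rounds has worst-case regret $\Omega(T/\log T)$. Also, any format that can describe a nearly optimal DSIC auction for every prior needs $2^{\Omega(1/\eta)}$ bits.

#### 1.5.2 Independent Parameters Do Not Help

In the model of [GW21], valuations are Lipschitz functions of independent parameters.

**Theorem 2 (informal).** *In that model, exact DSIC requires $2^{\Omega(1/\eta)}$ samples, even with two bidders, one parameter per bidder, and an absolute Lipschitz constant.*

This answers the question of [GW21] negatively in the generality of their theorem. It does not settle the special case of additive bidders whose *item values* are all independent: in our priors, each bidder's values are correlated across items.

#### 1.5.3 The Cost of Approximate Truthfulness

One might hope to make the slack $\delta$ negligible using only $\operatorname{polylog}(1/\delta)$ samples. This too is impossible.

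**Theorem 3 (informal).** *For $2^{-1/(3000\eta)}\le\delta\le(\eta/400m)^2$, learning a $\delta$-DSIC auction within $\eta$ of optimal requires $\delta^{-\Omega(m)}$ samples.*

**Theorem 4 (informal).** *In the same range, $\delta^{-O(m)}$ samples suffice.*

Theorem 4 is the known rounding argument of [GW21, BCD20]. We include it to show that Theorem 3 is tight up to the constant in the exponent.

### 1.6 Two Techniques of Independent Interest

Both techniques grow out of *Knightian Auctions* [CMZ11], where a bidder knows only a set of candidates for his value.

**The Knightian Chain Lemma.** The impossibility proof of [CMZ11] applies truthfulness to two types under two choices of their candidate values. The resulting inequalities point in opposite directions, so the two types win with equal probability. A chain of such pairs makes the allocation constant.

Our bidders know their values. However, bidder 2's report decides whether bidder 1 can buy item 1 or item 2, and revenue is maximized by selling with the same probability in both cases. Bidder 1 thus faces a single good with the two candidate values $v_1$ and $v_2$. We build a short chain across geometric scales, which any truthful auction must pay to break.

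**The Hidden Threshold Lemma.** A seller who knows the prior can avoid this chain by placing two prices with exponential precision. We arrange exponentially many groups of types, each needing its own prices.

Such a seller can learn a bidder's group through a side auction in which lying is strictly costly. This is how the Distinguishable Monotonicity Lemma of [CMZ11] controls reports. A seller who has only samples does not know the right prices for the groups she has not seen.

## 2 Prior Work on Learning Auctions

For one item, the sample complexity is polynomial and essentially settled [CR14, GHZ19]. For one bidder, discounting prices repairs approximate truthfulness at polynomial cost, an argument attributed to Nisan (see [HN25]). Dughmi, Han and Nisan [DHN14] proved a lower bound exponential in the number of correlated items. For a fixed number of items, that bound does not give superpolynomial growth in $1/\eta$.

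For several bidders, [GW21] and Brustle, Cai and Daskalakis [BCD20] learn approximately truthful auctions. Guo, Huang, Tang and Zhang [GHTZ21] sharpen such bounds and single out exact DSIC as a fundamental question. Approximate *Bayesian* truthfulness can be made exact [COVZ21], and DSIC revenue is robust in total variation [MMPT23]. Exactly DSIC auctions have also been learned with neural networks [WJP24]. We know of no published lower bound superpolynomial in $1/\eta$ for randomized DSIC auctions with fixed numbers of bidders and items.

Several ingredients below are borrowed. Bidder 2's types resemble Yao's two-value instances [Yao17]. Our revenue accounting is a duality argument in the style of [CDW16]. The side auction is a quadratic scoring rule, and hiding independent bits in unseen groups is a standard device in learning theory.

## 3 Multi-Item Auctions from Samples

**Contexts.** There are two bidders and $m$ items. A type is a vector in $V=[0,4]^m$; the bound 4 keeps our numbers integral. A prior is a product $D=D_1\times D_2$ of distributions on $V$.

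**Mechanisms.** A mechanism on $T_1\times T_2\subseteq V^2$ maps each bid profile, measurably, to allocation probabilities $x_1,x_2\in[0,1]^m$ with $x_1+x_2\le\mathbf 1$, and to expected payments $p_1,p_2\ge0$. Type $v_i$ has utility $v_i\cdot x_i-p_i$. Our lower bounds do not use the sign of the payments.

The mechanism is *individually rational* (IR) if truthful utility is always nonnegative. It is *$\delta$-DSIC* if, for all $i,v_i,v_i',v_{-i}$,
$$v_i\cdot x_i(v_i,v_{-i})-p_i(v_i,v_{-i})\ \ge\ v_i\cdot x_i(v_i',v_{-i})-p_i(v_i',v_{-i})-\delta .$$
Adding this inequality to the one with $v_i$ and $v_i'$ exchanged gives
$$(v_i-v_i')\cdot\big(x_i(v_i,v_{-i})-x_i(v_i',v_{-i})\big)\ge-2\delta. \tag{1}$$

Let $\mathrm{Rev}(M,D)=\mathbb E[p_1+p_2]$. Let $\mathrm{OPT}(D)$ be its supremum over IR, DSIC mechanisms on $V^2$.

**Definition 3.1.** $S(m,\eta,\delta)$ is the least $K$ for which some algorithm has the following property. For every prior $D$, given $K$ samples from $D$, with probability at least $2/3$ it outputs an IR, $\delta$-DSIC mechanism $M$ on $V^2$ with $\mathrm{Rev}(M,D)\ge\mathrm{OPT}(D)-\eta$.

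## 4 Our Priors

### 4.1 The Construction

Fix $m\ge4$, $\eta>0$, $\delta\ge0$ and an integer $L\ge1$. Put
$$d=m-3,\qquad \sigma=2^{-L},\qquad \rho=\eta/d,\qquad N=\Big\lfloor\sqrt{\rho/(2\sigma)}\Big\rfloor .$$
Throughout Sections 4–7 we assume
$$L\le\frac1{3000\eta},\qquad 24\delta\le\sigma,\qquad N\ge1. \tag{2}$$
In particular $\sigma\le\rho/2\le\eta/2$.

**Bidder 2** is uniform on $T_2=\{b^1,b^2,b^3\}$, where
$$b^1=(2,4,0,\mathbf 0),\qquad b^2=(4,2,0,\mathbf 0),\qquad b^3=(4,4,4,\mathbf 0).$$

**Bidder 1** uses his last $d$ values as a *label*, taken from
$$\Gamma=\{0,\rho/N,\dots,(N-1)\rho/N\}^d .$$
There are $N^d$ labels. Every label satisfies $\|\gamma\|_1\le\eta$, and distinct labels satisfy
$$\frac{\|\gamma-\gamma'\|_2^2}{2\rho}\ \ge\ \frac{\rho}{2N^2}\ \ge\ \sigma. \tag{3}$$

Let $e_1,e_2$ be the unit vectors of $\mathbb R^2$. Define a *cross* $Z$ and a *shift* $q$ by
$$Z=\{0\}\cup\{\pm2^{-k}e_j:\ 1\le k\le L,\ j\in\{1,2\}\},\qquad q=(\sigma,-\sigma).$$
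Then $|Z|=4L+1\le5L$. For $z\in Z\cup(Z+q)$ we have $\|z\|_\infty\le1$, and we set
$$t(z,\gamma)=(1+z_1,\ 1+z_2,\ 2,\ \gamma).$$
The set $T_1$ consists of these types and the *anchor* $a=(2,2,1,\mathbf 0)$.

Each string $\theta\in\{0,1\}^\Gamma$ defines a prior $D_\theta$. With probability $1/2$, bidder 1 is the anchor. Otherwise he is $t(z,\gamma)$, where $\gamma$ is uniform in $\Gamma$ and $z$ is uniform in $Z+\theta_\gamma q$.

### 4.2 Accounting for Revenue

Fix an IR, $\delta$-DSIC mechanism $M$ on $T_1\times T_2$. Let $y^s(t)$ and $u^s(t)$ be bidder 1's allocation and utility at the profile $(t,b^s)$. Put
$$f=y^1_1,\qquad g=y^2_2,\qquad o=y^1_2+y^2_1 .$$
Writing $r^+=\max\{r,0\}$, define the *loss* of a type $t=t(z,\gamma)$ as
$$\ell(t)=|f-g|+2o+(z_1^+-z_1f)+(z_2^+-z_2g),$$
with $f,g,o$ evaluated at $t$. All four terms are nonnegative.

**Lemma 4.1.** *Let $\Lambda_\theta$ be the mean of $\ell(t(z,\gamma))$ for $\gamma$ uniform in $\Gamma$ and $z$ uniform in $Z+\theta_\gamma q$. Then*
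$$\mathrm{Rev}(M,D_\theta)\le\frac{26}3+\frac{2\delta}3+\frac\eta2-\frac{\Lambda_\theta}6 .$$

*Proof.* For $t\in T_1$, let $R(t)$ be the sum of both bidders' payments over the three profiles $(t,b^s)$.

*Bidder 2.* Let $w^s$ be her allocation at $(t,b^s)$. By IR, type $b^1$ pays at most $2w^1_1+4w^1_2$, and type $b^2$ pays at most $4w^2_1+2w^2_2$. Type $b^3$ can imitate $b^s$ for $s=1,2$, so her utility is at least
$$(b^3-b^s)\cdot w^s-\delta\ \ge\ 2w^s_s-\delta .$$
Her three payments therefore total at most
$$2\min\{w^1_1,w^2_2\}+4(w^1_2+w^2_1)+4(w^3_1+w^3_2+w^3_3)+\delta .$$
Since $w^s\le\mathbf 1-y^s$, this is at most
$$22+\delta-2\max\{f,g\}-4o-4(y^3_1+y^3_2+y^3_3).$$

Bidder 1 pays $t\cdot y^s-u^s$ at $(t,b^s)$. Let $\gamma$ be his label, which is $\mathbf 0$ for the anchor. At $s=3$ he pays at most $4(y^3_1+y^3_2+y^3_3)+\|\gamma\|_1$. Hence
$$R(t)\le22+\delta+\|\gamma\|_1+t\cdot(y^1+y^2)-2\max\{f,g\}-4o-u^1-u^2. \tag{4}$$

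*The anchor.* For $s=1,2$ put
$$\Delta_s=1-y^s_3(a)+2y^s_{3-s}(a)\ge0,$$
and let $\Delta=\Delta_1+\Delta_2$. By (4) and IR,
$$R(a)\le22+\delta+2\min\{f,g\}-2o+y^1_3+y^2_3\le26+\delta-\Delta .$$

*The other types.* Let $t=t(z,\gamma)$, so that $t-a=(z_1-1,z_2-1,1,\gamma)$. The first two entries lie in $[-2,0]$. Since $t$ can imitate the anchor, for $s=1,2$ we have
$$u^s(t)\ \ge\ (t-a)\cdot y^s(a)-\delta\ \ge\ (z_s-1)-2y^s_{3-s}(a)+y^s_3(a)-\delta\ =\ z_s-\Delta_s-\delta .$$
Together with IR, this gives $u^s(t)\ge z_s^+-\Delta_s-\delta$. Also
$$t\cdot(y^1+y^2)\le(1+z_1)f+(1+z_2)g+2o+4+2\eta .$$
Substituting in (4), and using $f+g-2\max\{f,g\}=-|f-g|$, we obtain
$$R(t)\le26+3\delta+3\eta+\Delta-\ell(t).$$

The revenue is one sixth of the sum of $R(a)$ and the mean of $R(t)$ over the other types. The terms $\Delta$ cancel, and the bound follows. ∎

## 5 The Knightian Chain Lemma

**Lemma 5.1 (Knightian Chain Lemma).** *Let $M$ be IR and $\delta$-DSIC on $T_1\times T_2$. For every label $\gamma$ there is a bit $\beta_\gamma$ such that*
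$$\sum_{z\in Z+\beta_\gamma q}\ell(t(z,\gamma))\ \ge\ \frac1{12}.$$

*Proof.* Fix $\gamma$, and regard $f,g,o,\ell$ as functions of $z$. Call two points a *link* if their difference has coordinates of opposite signs whose absolute values are within a factor 2 of each other. The *width* of the link is the smaller absolute value.

**Claim 5.2.** *If $z,z'\in Z\cup(Z+q)$ form a link of width $h$, then*
$$|f(z)-f(z')|\le\ell(z)+\ell(z')+2\delta/h .$$

*Proof of Claim 5.2.* By symmetry assume $z-z'=(h_1,-h_2)$ with $h_1,h_2>0$. Primes denote values at $z'$.

Inequality (1), with bidder 2 reporting $b^1$, reads
$$h_1(f-f')-h_2\big(y^1_2-{y^1_2}'\big)\ge-2\delta .$$
Thus $f'-f\le2o'+2\delta/h\le\ell'+2\delta/h$.

With bidder 2 reporting $b^2$, it reads
$$h_1\big(y^2_1-{y^2_1}'\big)-h_2(g-g')\ge-2\delta .$$
Thus $g-g'\le2o+2\delta/h$, and so
$$f-f'\le|f-g|+(g-g')+|g'-f'|\le\ell+\ell'+2\delta/h. \qquad\square$$

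Let $j(k)\in\{1,2\}$ alternate with $k$, with $j(L)=2$. Put
$$P_k=2^{-k}e_{j(k)},\qquad Q_k=-2^{-k}e_{3-j(k)},$$
and consider the chain
$$P_1,\ P_2,\ \dots,\ P_L,\ q,\ Q_L,\ \dots,\ Q_2,\ Q_1 .$$
Its middle point lies in $Z+q$, and all its other points lie in $Z$.

The pairs $P_k,P_{k+1}$ and $Q_k,Q_{k+1}$ are links of width $2^{-k-1}$. The two middle pairs are links of width $\sigma$, because $q-P_L=(\sigma,-2\sigma)$ and $q-Q_L=(2\sigma,-\sigma)$. The reciprocals of all the widths sum to at most $6/\sigma$.

Next consider the endpoints. If $P_1=e_1/2$, then $\ell(P_1)\ge(1-f)/2$. If $P_1=e_2/2$, then
$$\ell(P_1)\ge|f-g|+(1-g)/2\ge(1-f)/2 .$$
In the same way, $\ell(Q_1)\ge f(Q_1)/2$. Summing Claim 5.2 along the chain gives
$$1=\big(1-f(P_1)\big)+\big(f(P_1)-f(Q_1)\big)+f(Q_1)\ \le\ 3\sum_{z\in\text{chain}}\ell(z)+\frac{12\delta}\sigma .$$
By (2), the last term is at most $1/2$. So the loss on the chain is at least $1/6$. Since $\ell\ge0$, one of $Z$ and $Z+q$ carries loss at least $1/12$. ∎

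## 6 The Hidden Threshold Lemma

Let $B=(26-2\sigma)/3$.

**Lemma 6.1 (Hidden Threshold Lemma).** *For every $\theta$, $\mathrm{OPT}(D_\theta)\ge B$.*

*Proof.* Each bidder faces a menu determined by the other's report, and receives a favorite option for his own report. Every menu contains the null option: no items and no payment. Any such mechanism is IR and DSIC on all of $V^2$. We specify the menus and the tie-breaking, and then check feasibility.

*Bidder 1's menus.* Suppose bidder 2 reports $b^s$ with $s\in\{1,2\}$. Bidder 1 has one option for each $\gamma'\in\Gamma$ and $\xi\in\{0,1\}$. It gives him:

- item 3;
- item $s$, if $\xi=1$;
- item $3+j$ with probability $\gamma'_j/\rho$, for $j=1,\dots,d$.

Its price is
$$2-\sigma+\xi\,(1+\theta_{\gamma'}q_s)+\frac{\|\gamma'\|_2^2}{2\rho}.$$
After any other report of bidder 2, he has only the null option.

A type $(v_1,v_2,v_3,\gamma)$ with $\gamma\in\Gamma$ gets from the option $(\gamma',\xi)$ the utility
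$$v_3-2+\sigma+\xi\,(v_s-1-\theta_{\gamma'}q_s)+\frac{\|\gamma\|_2^2-\|\gamma-\gamma'\|_2^2}{2\rho}.$$
Choosing $\gamma'\ne\gamma$ gains at most $\sigma$ in the term containing $\xi$. By (3), it loses at least $\sigma$ in the last term. So $\gamma'=\gamma$ is optimal, and we select it.

For every type $t$ in the support of $D_\theta$, one bit $\xi(t)$ is optimal for both values of $s$:

- For the anchor, $\xi=1$ is optimal and gives utility $\sigma-\theta_{\mathbf 0}q_s\ge0$.
- For $t(z,\gamma)$, the coefficient of $\xi$ is $\bar z_s$, where $\bar z=z-\theta_\gamma q\in Z$. Either both coordinates of $\bar z$ are nonnegative, and we take $\xi=1$, or both are nonpositive, and we take $\xi=0$. The utility is nonnegative in both cases.

*Bidder 2's menus.* Suppose bidder 1 reports a type $t$ in the support. Bidder 2's menu consists of the null option and the options in the appropriate row below. Each is listed under the type that receives it.

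| | $b^1$ | $b^2$ | $b^3$ |
|---|---|---|---|
| $\xi(t)=1$ | $\{2\}$ for 4 | $\{1\}$ for 4 | $\{1,2,3\}$ for 12 |
| $\xi(t)=0$ | $\{1,2\}$ for 6 | $\{1,2\}$ for 6 | $\{1,2,3\}$ for 10 |

Types $b^1$ and $b^2$ get utility 0 from their entries, and no more from any other option. Type $b^3$ gets 0 from every entry of the first row and 2 from every entry of the second. So these are favorite options. After a report outside the support, bidder 2 has only the null option.

*Feasibility.* If either report is outside its support, at most one bidder receives anything. At $(t,b^3)$, bidder 1 receives nothing. At $(t,b^s)$ with $s\in\{1,2\}$, item $s$ goes to bidder 1 if $\xi(t)=1$ and to bidder 2 otherwise. Item $3-s$ goes only to bidder 2, and the remaining items go only to bidder 1.

*Revenue.* Over the three profiles $(t,b^s)$, bidder 2 pays $22-2\xi(t)$. Since $q_1+q_2=0$, bidder 1 pays at least $4-2\sigma+2\xi(t)$. The total is at least $26-2\sigma$ for every $t$ in the support. ∎

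## 7 Formal Statement and Proof of Theorem 1

**Theorem 1.** *Let $m\ge4$, $0<\eta\le1/3000$ and $L=\lfloor1/(3000\eta)\rfloor$. Then*
$$S(m,\eta,0)\ \ge\ \frac12\left\lfloor\sqrt{\frac{\eta\,2^L}{2(m-3)}}\right\rfloor^{m-3}.$$
*In particular, $S(m,\eta,0)\ge2^{\Omega(m/\eta)}$ whenever $1/\eta\ge C\log m$, for an absolute constant $C$.*

We first combine our lemmas in a form that also serves Theorems 2 and 3.

**Lemma 7.1.** *Assume (2).*

(a) *For every IR, $\delta$-DSIC mechanism $M$ on $T_1\times T_2$ there is a string $\beta\in\{0,1\}^\Gamma$ such that $\mathrm{Rev}(M,D_\theta)<B-\eta$ whenever $\theta$ agrees with $\beta$ on at least a quarter of the labels.*

(b) *Let $\theta$ be uniformly random, and let an algorithm see at most $N^d/2$ samples from $D_\theta$. With probability at least $1/2$, its output either fails to be IR and $\delta$-DSIC on $T_1\times T_2$, or earns less than $B-\eta$.*

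*Proof.* (a) Take $\beta$ from Lemma 5.1. Then
$$\Lambda_\theta\ge\frac14\cdot\frac1{12}\cdot\frac1{5L}=\frac1{240L}.$$
By Lemma 4.1,
$$B-\mathrm{Rev}(M,D_\theta)\ \ge\ \frac1{1440L}-\frac\eta2-\frac23(\sigma+\delta).$$
By (2), the first term exceeds $2\eta$, and $\frac23(\sigma+\delta)\le\sigma\le\eta/2$. So the right side exceeds $\eta$.

(b) Condition on the samples and the algorithm's coins. This fixes its output $M$. If $M$ is IR and $\delta$-DSIC on $T_1\times T_2$, take $\beta$ from (a).

The likelihood of the samples depends only on the bits $\theta_\gamma$ whose labels occur in non-anchor samples. At least half of the labels do not occur, and their bits remain independent and uniform. By symmetry, with probability at least $1/2$, at least half of these bits agree with $\beta$. Now (a) applies. ∎

*Proof of Theorem 1.* If the floor is zero, there is nothing to prove. Otherwise (2) holds with $\delta=0$. By Lemmas 6.1 and 7.1(b), an algorithm using at most $N^d/2$ samples succeeds with probability at most $1/2$ for some $\theta$.

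For the last assertion, take $C$ so large that $\eta2^L/(2m)\ge2^{L/2}$. Then $N\ge\lfloor2^{L/4}\rfloor$. ∎

**Corollary 7.2.** *Let $m=4$.*

(a) *Suppose a seller chooses an IR, DSIC mechanism in each of $T$ rounds from the earlier bids, and each round has fresh bidders drawn from $D$. For some $D$, her expected total revenue is at most $T\cdot\mathrm{OPT}(D)-\Omega(T/\log T)$.*

(b) *A family of IR, DSIC mechanisms that contains one within $\eta$ of optimal for every prior has at least $\exp(2^{\Omega(1/\eta)})$ members.*

*Proof.* (a) Choose $L=O(\log T)$ and $\eta=1/(3000L)$ so that $N\ge2T$. Let $\theta$ be uniform. No round's mechanism earns more than $\mathrm{OPT}(D_\theta)$ in expectation. By Lemma 7.1(b), each falls short by more than $\eta$ with probability at least $1/2$. The expected regret is therefore at least $\eta T/2$ for some $\theta$.

(b) Use the parameters of Theorem 1. By Lemma 7.1(a) and Hoeffding's inequality, a fixed mechanism is within $\eta$ of optimal for at most an $e^{-N/8}$ fraction of the strings $\theta$. ∎

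## 8 Formal Statement and Proof of Theorem 2

In a *one-parameter context*, bidder $i$ has a parameter $\tau_i\in[0,1]$ and additive item values $\phi_i(\tau_i)\in V$. The maps $\phi_i$ are public, the parameters are independent, and bidders report parameters.

If each $\phi_i$ is $c$-Lipschitz in the $\ell_1$ norm, then the value of every outcome is $c$-Lipschitz in $\tau_i$. The context then belongs to the model of [GW21].

**Theorem 2.** *For every small enough $\eta$, there is a one-parameter context with two bidders, four items and 28-Lipschitz maps in which learning an IR, DSIC mechanism within $\eta$ of optimal, with probability $2/3$, requires $2^{\Omega(1/\eta)}$ samples.*

*Proof.* Use the parameters of Theorem 1 with $m=4$, so that $\rho=\eta$. The set $T_1$ lies in the following connected union of segments.

| Segments | Total $\ell_1$ length |
|---|---|
| from the origin to $a$, and from $a$ to $t(0,0)$ | 8 |
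| from $t(0,0)$ to $t(q,0)$ | $2\sigma\le1$ |
| the arms of the two crosses, at label 0 | 4 |
| for each $z\in Z\cup(Z+q)$, the label running over $[0,\rho]$ | at most $10L\eta\le1$ |

The total length is at most 14. A walk from the origin that traverses every segment twice, at constant speed, gives a 28-Lipschitz map $\phi_1$ whose image contains $T_1$. The path $0,b^1,b^2,b^3$ has length 16 and gives $\phi_2$. Neither map depends on $\theta$.

Fix one preimage of each type in $T_1$ and $T_2$, and transfer $D_\theta$ to these parameters. A sampled parameter carries exactly the information of the sampled type.

The mechanism of Lemma 6.1, applied to $(\phi_1(\tau_1),\phi_2(\tau_2))$, is IR and DSIC and earns at least $B$. Conversely, any IR, DSIC mechanism on parameters restricts to an IR, DSIC mechanism on $T_1\times T_2$ with the same revenue. Lemma 7.1(b) now shows that more than $N/2=2^{\Omega(1/\eta)}$ samples are needed. ∎

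## 9 Formal Statement and Proof of Theorem 3

**Theorem 3.** *Let $m\ge4$, $0<\eta<1$ and $\delta\ge2^{-1/(3000\eta)}$. Then*
$$S(m,\eta,\delta)\ \ge\ \frac12\left\lfloor\sqrt{\frac{\eta}{96\,m\,\delta}}\right\rfloor^{m-3}.$$
*If also $\delta\le(\eta/400m)^2$, then $S(m,\eta,\delta)\ge\frac12\,\delta^{-(m-3)/4}$.*

*Proof.* We may assume the floor is positive, so that $\delta<1/48$. Choose the integer $L\ge1$ with $24\delta\le2^{-L}<48\delta$. Then
$$L\le\log_2(1/\delta)\le\frac1{3000\eta},\qquad N\ge\left\lfloor\sqrt{\frac{\eta}{96m\delta}}\right\rfloor\ge1 .$$
So (2) holds, and Lemmas 6.1 and 7.1(b) give the first bound.

Under the extra hypothesis, $\eta/m\ge400\sqrt\delta$. The square root is then at least $2\delta^{-1/4}$, and its floor is at least $\delta^{-1/4}$. ∎

## 10 Formal Statement and Proof of Theorem 4

**Theorem 4.** *For $0<\delta\le\eta\le1$,*
$$S(m,\eta,\delta)=O\big((13m/\delta)^m\,m^2/\eta^2\big).$$
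*This is $\delta^{-O(m)}$ when $\delta\le(\eta/400m)^2$.*

*Proof.* Let $h=\delta/(3m)$, and round values down to multiples of $h$. The resulting grid $G$ has at most $(13m/\delta)^m$ points. Let $\bar D$ be the rounded prior, and let $\mathcal C$ be the polytope of IR, $2mh$-DSIC mechanisms on $G^2$.

*The polytope contains a good mechanism.* Let $M$ be IR and DSIC on $V^2$. Given grid bids $\bar v_i$, draw $v_i$ independently from $D_i$ conditioned on rounding to $\bar v_i$. If that event has probability zero, take $v_i=\bar v_i$. Run $M$ on $(v_1,v_2)$, and lower each payment $p$ to $\max\{p-mh,0\}$.

For every allocation, the value of $v_i$ exceeds that of $\bar v_i$ by an amount in $[0,mh]$. The discount also lies in $[0,mh]$. The new mechanism is therefore IR and $2mh$-DSIC. On $\bar D$ it earns at least $\mathrm{Rev}(M,D)-2mh$.

*The algorithm.* Form each bidder's empirical distribution on $G$. Choose the member of $\mathcal C$ with the highest revenue for their product, and run it on rounded bids. The result is IR and $3mh$-DSIC on $V^2$, and $3mh=\delta$.

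Let $\kappa=\eta/(96m)$ and take $K\ge9|G|/\kappa^2$ samples. Each empirical distribution has expected total variation error at most $\frac12\sqrt{|G|/K}\le\kappa/6$. By Markov's inequality, both errors are at most $\kappa$ with probability at least $2/3$.

Total payments lie in $[0,8m]$, so on this event every member of $\mathcal C$ has its revenue estimated within $16m\kappa$. The overall loss is at most $2mh+32m\kappa\le\eta$. ∎

## 11 Conclusions

For one item, and for one bidder with a fixed number of items, exact truthfulness is compatible with polynomial sample complexity. With two bidders and four items it is not. The obstacle is the one that [CMZ11] found for bidders unsure of their own values. Here it arises among fully informed bidders, because dominance must hold against every report of an opponent.

Two questions are not resolved here. We give no upper bound for $\delta=0$, so the true cost of exact truthfulness may exceed $2^{O(m/\eta)}$. And polynomially many samples might still suffice for additive bidders whose item values are all independent.
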